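\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\newword}[1]{\textbf{\textit{#1}}}
\newcommand{\U}{\mathsf U}
\newcommand{\V}{\mathsf V}
\newcommand{\W}{\mathsf W}
\newcommand{\R}{\mathsf R}
\newcommand{\CC}{\mathbb C}
\newcommand{\op}{\mathrm{op}}

\title{Which cluster algebras have posets for $F$-polynomials?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pilaud, Reading and Schroll wrote every $F$-polynomial of a cluster algebra from a marked surface as a weighted sum of the order ideals of a poset.
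We determine the range of this formula.
It extends to orbifolds whose orbifold points have weight $\frac12$, and no other indecomposable skew-symmetrizable cluster algebra has such a formula in all of its seeds.
In infinite mutation type the formula fails in every seed, even with much more general weights.
With finitely many exceptions, we also find all quivers for which the fractional weights in the formula can be eliminated.
\end{abstract}

\maketitle

A cluster variable is determined by its $\mathbf g$-vector and its $F$-polynomial \cite{FZ}.
The $F$-polynomials have nonnegative coefficients \cite{GHKK}, and it is natural to ask what they count.

For cluster algebras from marked surfaces, they count order ideals.
This description grew out of the lattices of perfect matchings of Musiker, Schiffler and Williams \cite{MSW}, and it was extended to notched arcs by Wilson \cite{Wilson} and by Kantarc{\i} O\u{g}uz and Y{\i}ld{\i}r{\i}m \cite{KY}.
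Pilaud, Reading and Schroll \cite{PRS} proved it for every tagged arc and every triangulation.
In their formula, each element of a poset is weighted by a variable $y_i$ or by a quotient $y_i/y_j$, where $i$ and $j$ come from a self-folded triangle.

The purpose of this paper is to turn that theorem into a characterization.
We extend the formula to a class of orbifolds and prove that it extends to no other cluster algebra.
In particular, a skew-symmetric cluster algebra has the formula in all of its seeds if and only if it comes from a surface.
We then decide when the quotients $y_i/y_j$ are needed.
They can be removed for one infinite family of triangulations with a self-folded triangle, and for a few small ones, but not otherwise.

\begin{example}\label{intro ex}
The quiver of type $D_4$ with three arrows pointing to a central vertex $0$ has, for one of the two sign conventions, the $F$-polynomial
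\[
1+y_0(2+y_1+y_2+y_3)+y_0^2(1+y_1)(1+y_2)(1+y_3).
\]
This is the weighted sum of the order ideals of the fence $y_0<y_1<y_2/y_1<y_1>y_0<y_3$, where each element is written as its weight.
No poset weighted only by variables gives this polynomial.
Such a poset would have two elements of weight $y_0$.
Two of the three ideals of weights $y_0y_1$, $y_0y_2$, $y_0y_3$ would then contain the same one, and their union would contribute a term $y_0y_iy_j$.
\end{example}

The closest earlier results are all in the positive direction.
Banaian, Kang, Kelley, Kantarc{\i} O\u{g}uz and Y{\i}ld{\i}r{\i}m \cite{BKKKY} give poset formulas for generalized cluster algebras from orbifolds with points of order at least $3$.
They remark that order $2$, which is weight $\frac12$ here, could be reached using the snake graphs of \cite{CT}.
Huang \cite{Huang} gives quantum expansions for orbifolds, indexed by lattices.
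Thus our orbifold formula is an expected one, and the main new content lies in the converse statements and in the treatment of fractional weights.
Outside surfaces, posets are known for particular cluster variables \cite{GW,Weng}.
Musiker and Wright \cite{MW} observed that their own lattice for type $D$ is not distributive.
We know of no earlier result that delimits the cluster algebras with poset formulas.

The paper is arranged as follows.

\medskip\noindent\textit{\cref{sec:thm}.}
We state the results and recall what we need about triangulations and the posets of \cite{PRS}.

\medskip\noindent\textit{\cref{sec:stars}.}
We generalize \cref{intro ex} to an obstruction that can be read from the exchange matrix.

\medskip\noindent\textit{\cref{sec:faces}.}
We carry the obstruction from one seed to any other, using faces of Newton polytopes.

\medskip\noindent\textit{\cref{sec:orb}.}
We construct the posets for orbifolds and prove the main theorem.

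\medskip\noindent\textit{\cref{sec:folded}.}
We determine when the fractional weights can be eliminated.

\medskip

We assume familiarity with principal coefficients \cite{FZ} and tagged triangulations \cite{FoST}.
Other quoted results are stated where they are used.

\section{The theorems}\label{sec:thm}

Let $B=[b_{ij}]$ be a skew-symmetrizable matrix.
The \newword{$F$-polynomials of $B$} are those of all cluster variables, computed with $B$ as the initial exchange matrix.
We identify skew-symmetric matrices with quivers.
Two distinct indices are \newword{twins} if they have equal rows and equal columns in $B$.

A \newword{weighted poset} is a finite poset $P$ with a Laurent monomial $w(e)$ in the $y_i$ attached to each element $e$.
Write $w(I)=\prod_{e\in I}w(e)$ and
\[
F(P)=\sum_I w(I),
\]
summing over the order ideals of $P$.
Some restriction on $w$ is needed, since any polynomial with nonnegative integer coefficients and constant term $1$ is $F(P)$ for a weighted chain $P$.
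We call $P$
\begin{itemize}
\item \newword{pure} if every weight is a variable $y_i$;
\item \newword{twin} if every weight is a variable $y_i$ or a quotient $y_i/y_j$ with $i$ and $j$ twins;
\item \newword{graded} if the $y_i$ can be given positive real degrees so that every weight has positive degree.
\end{itemize}
The matrix $B$ \newword{has pure posets} if each of its $F$-polynomials is $F(P)$ for some pure $P$, and likewise for the other two notions.
The posets of \cite[Theorem~1.1]{PRS} are both twin and graded.
They are pure when the triangulation has no self-folded triangles.

\begin{theorem}\label{main}
Let $B$ be an indecomposable skew-symmetrizable matrix.
Every matrix mutation equivalent to $B$ has twin posets if and only if $B$ comes from an orbifold all of whose orbifold points have weight $\frac12$.
For skew-symmetric $B$, this happens if and only if $B$ comes from a marked surface.
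\end{theorem}

Surfaces count as orbifolds with no orbifold points.
The next two theorems concern a single seed.
A quiver is \newword{exceptional} if it is mutation equivalent to one of
\[
E_6,\ E_7,\ E_8,\ \widetilde E_6,\ \widetilde E_7,\ \widetilde E_8,\ E_6^{(1,1)},\ E_7^{(1,1)},\ E_8^{(1,1)},\ X_6,\ X_7.
\]
There are finitely many exceptional quivers, each with at most $10$ vertices.

\begin{theorem}\label{graded thm}
If a skew-symmetrizable matrix $B$ has graded posets, then all entries of all matrices mutation equivalent to $B$ have absolute value at most $2$.
A connected non-exceptional quiver has graded posets if and only if it comes from a marked surface.
\end{theorem}

Consider the following quivers.
An arrow to or from a pair of vertices stands for two arrows, one for each vertex.
\begin{align*}
\U_r\ (r\ge1):&\quad \{\beta,\gamma\}\to z_1\to\dots\to z_r\leftarrow\delta,\\
\V_r\ (r\ge2):&\quad \{\beta,\gamma\}\to z_1\to\dots\to z_r\to\{\beta',\gamma'\},\\
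\W_k\ (k\ge2):&\quad a_k\to\dots\to a_1\to\{\beta,\gamma\}\to a_k,\quad\text{with one more arrow }a_k\to a_1.
\end{align*}
We call $\U_r$, its opposite $\U_r^\op$, and $\V_r$ \newword{forbidden}.

\begin{theorem}\label{pure thm}
For a connected non-exceptional quiver $Q$, the following are equivalent.
\begin{enumerate}
\item $Q$ has pure posets.
\item $Q$ comes from a marked surface and has no forbidden full subquiver.
\item $Q$ is a full subquiver of some $\W_k$ or of the quiver of a triangulation without self-folded triangles.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{pure cor}
Suppose a marked surface is neither a disk with one or two punctures nor a sphere with four punctures.
Then the quiver of a triangulation has pure posets if and only if the triangulation has no self-folded triangles.
\end{corollary}

\cref{main} has no exceptions.
In \cref{graded thm,pure thm}, we do not decide which individual exceptional quivers have posets.
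Some of them do, as \cref{grid} shows.

\subsection{Triangulations and orbifolds}\label{sec:tri}
Let $T$ be a tagged triangulation with signed adjacency matrix $B(T)$.
After switching tags, $T$ corresponds to an ideal triangulation $T^\circ$.
We call the inner and outer edges of a self-folded triangle its \newword{radius} and its \newword{rim}.

From now on, an unqualified \emph{triangle} is one that is not self-folded.
Its three sides are distinct.
Each side is a boundary segment, a rim, or an \newword{inner edge} shared with a second triangle.
A rim stands for two twin vertices of the quiver, an inner edge for one vertex, and a boundary segment for none.
Each triangle contributes a cycle of arrows among its sides, and opposite arrows cancel.

We use the following description of the matrices of \cite{FeST3}.
An \newword{orbifold} is a marked surface with a set $O$ of distinguished punctures, each of weight $\frac12$ or $2$.
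A tagged triangulation $T$ is \newword{adapted} if each $o\in O$ is incident to exactly two of its arcs, and these differ only in their tags at $o$.
The two arcs are twins in $B(T)$.
Merge them into one index, keeping one copy of their row and column.
Then double this column if $o$ has weight $\frac12$, and double this row if $o$ has weight $2$.
Doing so for all $o\in O$ gives a matrix $\bar B(T)$, which we say \newword{comes from the orbifold}.
Flipping an arc not incident to $O$, or both arcs at a point of $O$, gives another adapted triangulation and mutates $\bar B(T)$.

\begin{theorem}[Felikson, Shapiro and Tumarkin \cite{FeST1,FeST2,FeST3}]\label{class}
Let $B$ be indecomposable and skew-symmetrizable, of size at least $3$, with finite mutation class.
Then one of the following holds.
\begin{enumerate}
\item $B$ comes from an orbifold, and from a surface if $B$ is skew-symmetric.
\item $B$ is an exceptional quiver. After mutations, it then has a full subquiver $E_6$ or $X_6$.
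\item $B$ has one of seven non-skew-symmetric exceptional types. After mutations, its diagram then contains $G_2$ or $F_4$.
\end{enumerate}
\end{theorem}

\subsection{The poset of a tagged arc}\label{sec:recall}
The theorem of \cite{PRS} says that the $F$-polynomial of a tagged arc $\alpha$ is $F(P_\alpha)$, for the following weighted poset.
In a self-folded triangle, write $y_\beta$ and $y_\gamma$ for the variables of the radius and the rim.

Suppose first that $\alpha$ is not an arc of $T^\circ$ up to tagging.
Its crossings with $T^\circ$ form a fence, in which a crossing is above or below the next one according as the corner between them is on the right or on the left.
A crossing with an edge $a$ has weight $y_a$, except at self-folded triangles.
On crossing a rim, $\alpha$ does one of two things.
\begin{itemize}
\item It ends at the enclosed puncture. The last crossing then has weight $y_\gamma$ if this end is plain and $y_\beta$ if it is notched.
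\item It crosses the radius and then the rim. This gives a \newword{triple} $e_1<e_2<e_3$ with weights $y_\gamma$, $y_\beta/y_\gamma$, $y_\gamma$.
\end{itemize}
At any other notched end, a small circle around the endpoint, starting from $\alpha$, gives a chain by the same rules.
The last crossing of $\alpha$ is placed above the minimum of this chain and below its maximum.

Now suppose $\alpha$ is an arc $a$ of $T^\circ$ up to tagging.
If $\alpha\in T$, then $P_\alpha$ is empty.
Otherwise there are three cases.
\begin{itemize}
\item[(D1)] If $a$ is not a radius and $\alpha$ has one notched end, then $P_\alpha$ is the chain of the other ends of arcs around that endpoint.
\item[(D2)] If $a$ is not a radius and both ends are notched, take two such chains. Put the minimum of each below the maximum of the other, and adjoin a bottom and a top of weight $y_a$.
\item[(D3)] If $a$ is a radius, take the chain around its base point, omitting $a$ and its rim, and adjoin a bottom and a top. Both have weight $y_\beta$ for one tagging at the enclosed puncture, and both have weight $y_\gamma$ for the other.
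\end{itemize}
In all cases, the middle element of a triple has no cover relations outside the triple.
An ideal meets a triple in a set of weight $1$, $y_\gamma$, $y_\beta$, or $y_\beta y_\gamma$.

\subsection{Two reductions}
Every $F$-polynomial has constant term $1$, and every $\mathbf c$-vector is nonnegative or nonpositive \cite{GHKK}.
Let $\varepsilon$ be the sign of the $\mathbf c$-vector $c_k$ in some seed.
By \cite[Section~5]{FZ}, mutation at $k$ is given by $c_k'=-c_k$ and
\begin{equation}\label{rec}
c_l'=c_l+[\varepsilon b_{kl}]_+c_k\quad(l\ne k),\qquad
F_kF_k'=y^{\varepsilon c_k}\prod_iF_i^{[\varepsilon b_{ik}]_+}+\prod_iF_i^{[-\varepsilon b_{ik}]_+}.
\end{equation}

\begin{lemma}\label{reduce}
Having pure posets and having graded posets are each inherited by principal submatrices, and each is preserved by $B\mapsto-B$.
If $B$ has twin posets, then any principal submatrix containing no two twins of $B$ has pure posets.
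\end{lemma}

\begin{proof}
By \eqref{rec}, the $F$-polynomials of a principal submatrix are $F$-polynomials of $B$.
Each weight of $P$ is a quotient of two terms of $F(P)$, so it involves only variables that occur in $F(P)$.
This proves the statements about submatrices.

The $F$-polynomials of $-B$ are obtained from those of $B$ by inverting the variables and multiplying by a monomial \cite[Proposition~5.3]{FZ}.
Passing to the dual of a graded poset has the same effect.
The two monomials agree, because in both results the term of least degree is $1$.
\end{proof}

\section{Stars}\label{sec:stars}

A \newword{star} in $B$ consists of a center $k$ and a set $L$ of leaves, such that $b_{ij}=0$ for $i,j\in L$ and the entries $b_{ik}$ for $i\in L$ are nonzero and of the same sign.
Its \newword{size} is $s=\sum_{i\in L}|b_{ik}|$.

\begin{proposition}\label{star}
The principal submatrix on a star of size $s\ge3$ does not have pure posets.
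If there is only one leaf, it does not have graded posets.
\end{proposition}

\begin{proof}
By \cref{reduce}, assume $b_{ik}>0$ for $i\in L$.
Put $v=y_k$.
Let $u_1,\dots,u_s$ be a list containing each $y_i$ with $i\in L$ exactly $b_{ik}$ times, and put $p_j=-b_{ki}$ when $u_j=y_i$.
Write $p(J)=\sum_{j\in J}p_j$ and $p=p_1+\dots+p_s$.

Mutate at $k$, then at every leaf, then at $k$ again.
By \eqref{rec}, the successive $F$-polynomials are $1+v$, the polynomials $1+u_j(1+v)^{p_j}$, and
\begin{equation}\label{G}
G=\frac{v+\prod_j\bigl(1+u_j(1+v)^{p_j}\bigr)}{1+v}
=1+\sum_{\emptyset\ne J\subseteq\{1,\dots,s\}}(1+v)^{p(J)-1}\prod_{j\in J}u_j.
\end{equation}

Suppose $G=F(P)$ with $P$ pure.
Then $P$ has $p-1$ elements of weight $v$ and $s$ other elements.
There are $2^s$ ideals with no element of weight $v$, so the $s$ other elements are minimal.
There are $2^{p-1}$ ideals containing all $s$ of them, so the elements of weight $v$ form an antichain.
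None of these is minimal, because $v$ is not a term of $G$.

Let $m_r$ be the number of elements of weight $v$ that lie above exactly $r$ elements.
Set every $u_j$ equal to $u$ and compare the coefficients of $uv$ and $u^2v$:
\[
m_1=p-s,\qquad (s-1)m_1+m_2=(s-1)p-\tbinom s2.
\]
Thus $m_2=\binom s2\ge s$, so $m_1+m_2\ge p$.
This is impossible, since only $p-1$ elements have weight $v$.

Now suppose there is one leaf, so that
\[
G=1+\sum_{r=1}^s\tbinom sr u^r(1+v)^{br-1}
\]
for some $b\ge1$.
Suppose $G=F(P)$ with $P$ graded.
We show that $P$ is pure, which finishes the proof.

The weight of every nonempty ideal is divisible by $u$.
Hence an ideal of weight $u$ has no proper nonempty subideal, and $P$ has $s$ minimal elements of weight $u$.
Next, $w(P)$ is the term $u^sv^{bs-1}$ of largest degree.
The quotient of this term by any other term of $G$ is a monomial divisible by $v$.
Hence each filter of weight $v$ is a singleton, and $P$ has $bs-1$ maximal elements of weight $v$.
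The elements found so far account for the whole degree of $w(P)$, so there are no others.
\end{proof}

Together with \cref{reduce}, this gives the form of the obstruction used for \cref{main}.

\begin{corollary}\label{star cor}
If $B$ has twin posets, then every star in $B$ of size at least $3$ has two leaves that are twins.
In particular, all entries of $B$ have absolute value at most $2$.
\end{corollary}

\section{Faces and finite mutation type}\label{sec:faces}

To prove \cref{graded thm}, we must detect a large entry in a distant seed using the $F$-polynomials of the initial seed.
We do so by restricting to a face of the Newton polytope.
The idea that such restrictions are again $F$-polynomials appears in the work of Fei \cite{Fei}.
We prove the version we need.

Let $\theta$ be a linear function on exponent vectors.
If $\theta\le0$ on all exponent vectors of a polynomial $F$, write $F^\theta$ for the sum of the terms on which $\theta=0$.
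The operation $F\mapsto F^\theta$ respects sums and products of such polynomials.

\begin{lemma}\label{face poset}
Suppose $P$ is graded and $\theta\le0$ on all exponent vectors of $F(P)$.
Then $F(P)^\theta=F(P')$ for a poset $P'$ that is graded by the same degrees.
\end{lemma}

\begin{proof}
We have $w(I\cup J)\,w(I\cap J)=w(I)\,w(J)$.
Hence the ideals on whose weight $\theta$ vanishes are closed under union and intersection, and they include $\emptyset$.
By Birkhoff's theorem, they form the lattice of ideals of their poset $P'$ of join-irreducible members.
Give a join-irreducible $J$ the weight $w(J\setminus J_*)$, where $J_*$ is its unique lower cover in this lattice.
A member $I$ of the lattice is the disjoint union of the sets $J\setminus J_*$ with $J\subseteq I$, so $F(P')=F(P)^\theta$.
\end{proof}

Let $D=\operatorname{diag}(d_1,\dots,d_n)$ be positive with $DB$ skew-symmetric.
Write $c_{k;t}$, $g_{k;t}$ and $F_{k;t}$ for the $\mathbf c$-vectors, $\mathbf g$-vectors and $F$-polynomials at a seed $t$.
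We use four known facts.
\begin{itemize}
\item[(a)] The product $\langle c_{l;t},Dg_{k;t}\rangle$ is $d_k$ if $k=l$ and $0$ otherwise \cite{NZ,GHKK}.
\item[(b)] For all $k$ and $l$, each exponent vector $v$ of $F_{l;t}$ satisfies $\langle v,Dg_{k;t}\rangle\le0$. This is the vanishing of the $F$-invariant on a cluster \cite{Cao1}; see also \cite[Section~4]{Cao2}.
\item[(c)] Any subset of a cluster lies in a cluster whose remaining $\mathbf c$-vectors are nonnegative \cite[Theorem~4.15]{CGY}.
\item[(d)] The seeds containing a given set of cluster variables form a connected subgraph of the exchange graph \cite{CL}.
\end{itemize}

\begin{proposition}\label{transport}
Suppose $B$ has graded posets.
Then so does every $2\times2$ principal submatrix of every matrix mutation equivalent to $B$.
\end{proposition}

\begin{proof}
Let $B'$ be the submatrix on the indices $i,j$ at a seed $t$.
Apply (c) and (d) to the cluster variables of $t$ with indices other than $i$ and $j$.
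After mutations at $i$ and $j$, which change $B'$ only by a sign, we may assume that $c_{i;t}$ and $c_{j;t}$ are nonnegative.
Define
\[
\theta(v)=\sum_{k\ne i,j}\langle v,Dg_{k;t}\rangle.
\]
If $t'$ is reached from $t$ by mutations at $i$ and $j$, then $g_{k;t'}=g_{k;t}$ for $k\ne i,j$.
By (a), $\theta$ vanishes on $c_{i;t'}$ and $c_{j;t'}$.
By (b), $\theta\le0$ on the exponent vectors of every $F_{l;t'}$.

We claim that $F_{l;t}^\theta=1$ for all $l$.
By (a) and (b), an exponent vector $v$ of $F_{l;t}$ has the form $\sum_k\lambda_kc_{k;t}$ with all $\lambda_k\le0$.
If $\theta(v)=0$, then only $\lambda_i$ and $\lambda_j$ can be nonzero, so $v\le0$.
Since $v$ is the exponent vector of a term of a polynomial, $v=0$.

Now apply $F\mapsto F^\theta$ to \eqref{rec} along a sequence of mutations at $i$ and $j$ starting from $t$.
The factors with indices other than $i,j$ become $1$.
Inductively, $c_{i;t'}$ and $c_{j;t'}$ are the images of the $\mathbf c$-vectors of $B'$ under the linear map sending the unit vectors to $c_{i;t}$ and $c_{j;t}$, and this map preserves signs.
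We therefore obtain the recursion for $B'$.
So for every $F$-polynomial $G$ of $B'$ there is an $F$-polynomial $F$ of $B$ with
\[
F^\theta=G(y^{c_{i;t}},y^{c_{j;t}}).
\]
By \cref{face poset}, this is $F(P')$ for a graded poset $P'$.
The weights of $P'$ are Laurent monomials in $y^{c_{i;t}}$ and $y^{c_{j;t}}$, which are independent and of positive degree.
Thus $P'$ is a graded poset for $G$.
\end{proof}

\begin{proof}[Proof of \cref{graded thm}]
An entry of absolute value at least $3$ is a star with one leaf, so the first statement follows from \cref{star,transport}.
In particular, a matrix with graded posets has a finite mutation class.

Connected quivers with at most two vertices and at most two arrows come from surfaces.
For larger connected non-exceptional quivers, apply \cref{class}.
Conversely, the posets $P_\alpha$ are graded: give degree $2$ to the variables of radii and degree $1$ to all others.
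\end{proof}

\section{Orbifolds and the proof of the main theorem}\label{sec:orb}

\subsection{Orbifold points of weight $\frac12$}
Suppose all points of $O$ have weight $\frac12$, and let $T$ be adapted.
An index of $\bar B=\bar B(T)$ is a set $K$ of one or two indices of $B=B(T)$, and $\bar b_{IK}=|K|\,b_{ik}$ for $i\in I$ and $k\in K$.
For each $o\in O$, with merged index $\tau=\{\beta,\gamma\}$, substitute
\[
y_\beta\mapsto\sqrt{-y_\tau},\qquad y_\gamma\mapsto-\sqrt{-y_\tau}.
\]
Call this substitution $\pi$.
It sends $y_\beta+y_\gamma$ to $0$ and $y_\beta y_\gamma$ to $y_\tau$.

\begin{lemma}\label{fold}
Apply a sequence of mutations to $\bar B$, and the corresponding sequence to $B$.
Then the $\mathbf c$-vectors and $F$-polynomials are related by
\[
y^{\bar c_K}=\pi\Bigl(\prod_{k\in K}y^{c_k}\Bigr),\qquad \bar F_K=\pi\Bigl(\prod_{k\in K}F_k\Bigr).
\]
\end{lemma}

\begin{proof}
The two indices $k,l$ of a pair remain twins.
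So by \eqref{rec}, the difference $c_k-c_l$ is always $\pm(e_\beta-e_\gamma)$, where $e_\beta,e_\gamma$ are the unit vectors of that pair.
Hence $c_k$ and $c_l$ have the same sign, and $\pi(y^{c_k})=-\pi(y^{c_l})$.

We argue by induction.
Mutate at $K$, and let $\varepsilon$ be the common sign of $\bar c_K$ and the $c_k$ with $k\in K$.
For $J\ne K$, the sum $\sum_{j\in J}c_j$ increases by $[\varepsilon\bar b_{KJ}]_+\sum_{k\in K}c_k$.
This gives the first formula.

For the second, put $A_\pm=\pi\bigl(\prod_iF_i^{[\pm\varepsilon b_{ik}]_+}\bigr)$.
By induction, $A_\pm^{|K|}=\prod_I\bar F_I^{[\pm\varepsilon\bar b_{IK}]_+}$.
If $|K|=1$, the exchange relation for $B$ specializes to that for $\bar B$.
If $K=\{k,l\}$, the product of the two exchange binomials specializes to
\[
\bigl(A_-+\pi(y^{\varepsilon c_k})A_+\bigr)\bigl(A_--\pi(y^{\varepsilon c_k})A_+\bigr)=A_-^2+y^{\varepsilon\bar c_K}A_+^2,
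\]
which is the exchange binomial for $\bar B$.
\end{proof}

\begin{proposition}\label{orb posets}
If all orbifold points have weight $\frac12$, then $\bar B(T)$ has twin posets.
\end{proposition}

\begin{proof}
Consider a triple of $P_\alpha$ at a point of $O$.
The ideals that contain $e_1$ but not $e_3$ come in pairs that differ in $e_2$, and their weights cancel under $\pi$.
So $\pi(F(P_\alpha))$ is a sum over the ideals that contain each such triple entirely or not at all.
Contract each such triple to one element of weight $y_\tau$.

The contraction is again a poset.
It could create a directed cycle only by shrinking an attached chain to a point, or by leaving both chains in (D2) as points when one of them contained a triple.
Neither happens, because at its base point a rim is flanked by the ends of two other distinct edges, and at most one of those ends is omitted from a chain.

If $\alpha$ has no endpoint in $O$, the contracted poset is twin, and by \cref{fold} it gives the $F$-polynomial of $\alpha$ for $\bar B$.

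Otherwise, we need $\pi(F_\alpha F_{\alpha'})$, where $\alpha$ and $\alpha'$ differ only in their tags at some $o\in O$.
If $\alpha\in T$, this is $1$.
If $\alpha$ is not the radius at $o$ up to tagging, the two contracted posets differ only in the weight of the last crossing $e$, which is $y_\gamma$ in one and $y_\beta$ in the other.
The product thus has the form
\[
\pi\bigl((X+y_\gamma Y)(X+y_\beta Y)\bigr)=X^2+y_\tau Y^2,
\]
where $X$ and $Y$ count the ideals without and with $e$.
This is the polynomial of two copies of the contracted poset glued at $e$, with $e$ given weight $y_\tau$.

It remains to treat (D3).
Let $C$ be the contracted chain without its top and bottom.
It has at least two elements, coming from the two edges that flank the rim.
With $X=F(C)$ and $Y=w(C)$, the product is
\[
\pi\bigl((1+y_\beta X+y_\beta^2Y)(1+y_\gamma X+y_\gamma^2Y)\bigr)=1+y_\tau(X^2-2Y)+y_\tau^2Y^2.
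\]
This is the polynomial of the poset built as in (D2) from two copies of $C$, with top and bottom of weight $y_\tau$.
Indeed, the two crossing relations exclude exactly the ideals in which one copy is full and the other is empty.
\end{proof}

\subsection{Orbifold points of weight $2$}

\begin{proposition}\label{weight two}
Suppose $B$ comes from an orbifold, and every matrix mutation equivalent to $B$ has twin posets.
Then $B$ also comes from an orbifold with no points of weight $2$.
\end{proposition}

\begin{proof}
Let $\tau$ be the rim around a point of weight $2$, and let $t_0$ be the triangle with side $\tau$.
We write $\partial$ for any boundary segment.

Suppose $t_0$ has no inner side, so that it is the only triangle.
If another side is the rim of a point of weight $\frac12$, then $B$ has an entry $\pm4$, contrary to \cref{star cor}.
If the other sides are boundary segments or rims of points of weight $2$, then $B$ is the matrix of a square, an annulus, or a once-punctured torus.
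Otherwise some side is the rim of a puncture outside $O$, and flipping one of the two arcs there gives the triangle of $\tau$ an inner side.

So assume that $t_0$ has sides $a,\tau,b$, where $a$ is an inner edge shared with a triangle $t_1$.
If the other two sides of $t_1$ are boundary segments and $b$ is not, flip $a$.
After that we are no longer in this situation.

Suppose $t_1$ has a side $x\ne a,b$ that is not a boundary segment.
Then $b_{\tau x}=0$, $|b_{\tau a}|=2$ and $b_{xa}\ne0$.
Mutating at $\tau$ reverses the cyclic order of the sides of $t_0$, so it changes the sign of $b_{\tau a}$ and fixes $b_{xa}$.
We may therefore assume that $\tau$ and $x$ are the leaves of a star of size at least $3$ with center $a$.
By \cref{star cor}, they are twins.
Then $|b_{xa}|=2$, so $x$ is the rim of a point of weight $2$.
Moreover, $b$ and the third side of $t_1$ are equal or are both boundary segments.

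Whether or not such an $x$ exists, only four configurations remain.
In the second and third, we may mutate at $\tau$ so that the arrows between $a$ and $b$ cancel.
\[
\begin{array}{c|c|l}
t_0&t_1&\text{diagram}\\\hline
a,\tau,\partial&a,x,\partial&\text{path }\tau - a - x\\
a,\tau,b&a,x,b&\text{oriented cycle }a,\tau,b,x\\
a,\tau,b&a,\partial,b&\text{path }a - \tau - b\\
a,\tau,\partial&a,\partial,\partial&\text{edge }a - \tau
\end{array}
\]
In each matrix, the nonzero entries are $\pm2$ in the rows of $\tau$ and $x$, and $\pm1$ in the other rows.
Changing the weights from $2$ to $\frac12$ replaces a matrix by its negative transpose.
Up to relabeling and mutation, this exchanges the first and third matrices and fixes the other two.
So all four also come from orbifolds with only points of weight $\frac12$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of \cref{main}]
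If $B$ comes from an orbifold with only points of weight $\frac12$, then so does its whole mutation class, and \cref{orb posets} applies.

Conversely, suppose the whole mutation class has twin posets.
By \cref{star cor}, all entries are bounded by $2$ in absolute value, so the class is finite.
If $B$ has size at most $2$, it comes from a square, a pentagon, an annulus, or a triangle with one point of weight $\frac12$.
Otherwise we apply \cref{class}, and by \cref{weight two} it suffices to rule out cases (2) and (3).
Recall that a subdiagram that is a tree can be given any orientation by mutations at its own vertices.

In $E_6$, orient the three edges at the branch vertex inward.
This is a star of size $3$.
Two of its leaves each have a neighbor not shared with the other leaves, so no two leaves are twins.

The quiver $X_6$ consists of two triangles $k\to a_i\Rightarrow b_i\to k$ for $i=1,2$, and a pendant vertex $a_3$ joined to $k$.
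After mutating at $a_3$ if necessary, $a_1,a_2,a_3$ are the leaves of a star of size $3$.
Their adjacencies to $b_1$ and $b_2$ show that no two are twins.

In $F_4$, the two middle vertices can be named $i$ and $k$ so that $|b_{ik}|=2$.
The other neighbor $j$ of $k$ has $|b_{jk}|=1$.
After reorienting, $i$ and $j$ are the leaves of a star of size $3$, and they are not twins.
Finally, $G_2$ has an entry $\pm3$.
Each of these four cases contradicts \cref{star cor}.

For skew-symmetric $B$, case (1) of \cref{class} provides a surface, and so does the list above for size at most $2$.
\end{proof}

\section{Self-folded triangles}\label{sec:folded}

We now prove \cref{pure thm}.
We show that forbidden quivers do not have pure posets, that $\W_k$ does, and that these two facts settle every triangulation.

\subsection{Forbidden quivers}

\begin{lemma}\label{three}
Let $P$ be pure, with $F(P)$ of degree $2$ in $y_z$.
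Suppose $\mu$ is a monomial divisible by $y_z$ that divides every term of $F(P)$ involving $y_z$.
If $\mu\nu_1$, $\mu\nu_2$ and $\mu\nu_3$ occur in $F(P)$, for pairwise coprime monomials $\nu_i$, then $\mu\nu_i\nu_j$ occurs for some $i\ne j$.
\end{lemma}

\begin{proof}
Choose ideals $I_i$ of weights $\mu\nu_i$.
Two of them, say $I_i$ and $I_j$, share one of the two elements of weight $y_z$.
Then $w(I_i\cap I_j)$ is divisible by $\mu$ and divides both $\mu\nu_i$ and $\mu\nu_j$.
So it equals $\mu$, and $w(I_i\cup I_j)=\mu\nu_i\nu_j$.
\end{proof}

\begin{proposition}\label{forbidden}
No forbidden quiver has pure posets.
\end{proposition}

\begin{proof}
Let $M$ be an indecomposable rigid representation of an acyclic quiver, and let $\operatorname{Gr}_e(M)$ be its variety of subrepresentations of dimension vector $e$.
Then $\sum_e\chi(\operatorname{Gr}_e(M))\,y^e$ is an $F$-polynomial of the quiver or of its opposite, according to conventions \cite{CK,DWZ}.
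By \cref{reduce}, the choice does not matter, and it is enough to treat $\U_r$ and $\V_r$.

For $\U_r$, put $\CC^2$ at every $z_i$, with identity maps between them.
At $\beta,\gamma,\delta$, put three distinct lines of $\CC^2$, with their inclusions.
Take
\[
\mu=y_{z_1}\cdots y_{z_r},\qquad(\nu_1,\nu_2,\nu_3)=(y_\beta,y_\gamma,y_\delta).
\]

For $\V_r$, choose four lines $L,L',K,K'$ in $\CC^3$, any three of which span, and let $H=L+L'$.
Put $L$ and $L'$ at $\beta$ and $\gamma$, put $H$ at $z_1,\dots,z_{r-1}$, and put $\CC^3$ at $z_r$.
Put $\CC^3/K$ and $\CC^3/K'$ at $\beta'$ and $\gamma'$.
All maps are inclusions or projections.
Take
\[
\mu=y_{z_1}\cdots y_{z_r}y_{\beta'}y_{\gamma'},\qquad(\nu_1,\nu_2,\nu_3)=(y_\beta,y_\gamma,y_{z_r}).
\]

In both cases, the only endomorphisms are scalars, and the Tits form of the dimension vector is $1$.
So the representation is indecomposable and rigid.
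A subrepresentation that is nonzero at $z_1$ has weight divisible by $\mu$.
For $\V_r$, this uses $H\cap K=H\cap K'=0$.

A subrepresentation of weight $\mu\nu_i$ or $\mu\nu_i\nu_j$ has a line at $z_1$, and each factor $\nu_i$ forces this line.
For $\U_r$, the three forced lines are the given ones.
For $\V_r$, they are $L$, $L'$ and $H\cap(K+K')$, because a plane at $z_r$ with one-dimensional images at $\beta'$ and $\gamma'$ must be $K+K'$.
In both cases the three lines are distinct.
Hence there is exactly one subrepresentation of each weight $\mu\nu_i$, and none of weight $\mu\nu_i\nu_j$.
Now apply \cref{three} with $z=z_1$.
\end{proof}

\subsection{Removing a triple}
The following lemma replaces a triple by two elements whose weights are variables.

\begin{lemma}\label{swap}
Let $P_0$ be a weighted poset with ideals $I\subseteq I'$.
Form $P$ by adjoining a triple, with $e_1$ above $I$ and $e_3$ above $I'$.
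Suppose $J$ is an ideal of $P_0$ such that, as weighted posets,
\[
P_0\setminus J\cong P_0\setminus I\qquad\text{and}\qquad P_0\setminus(I\cup J)\cong P_0\setminus I'.
\]
Form $P^*$ by adjoining to $P_0$ two maximal elements, one of weight $y_\beta$ above $I$ and one of weight $y_\gamma$ above $J$.
Then $F(P)=F(P^*)$.
\end{lemma}

\begin{proof}
For an ideal $X$ of $P_0$, the weighted sum of the ideals containing $X$ is $S_X=w(X)F(P_0\setminus X)$.
It depends only on the isomorphism type of $P_0\setminus X$, since $w(X)=w(P_0)/w(P_0\setminus X)$.
Thus
\[
F(P)=S_\emptyset+(y_\beta+y_\gamma)S_I+y_\beta y_\gamma S_{I'}
=S_\emptyset+y_\beta S_I+y_\gamma S_J+y_\beta y_\gamma S_{I\cup J}=F(P^*).\qedhere
\]
\end{proof}

\begin{proposition}\label{W}
The quiver $\W_k$ has pure posets.
\end{proposition}

\begin{proof}
Take a disk with two punctures $m,p$ and $k-1$ marked points on the boundary.
Triangulate it by a radius $\rho$ from $m$ to $p$, its rim $\ell$, and arcs $a_1,\dots,a_k$ from $m$ to the boundary.
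Here $a_1$ and $a_k$ end at the same point $v$ and bound a triangle $t_0$ together with $\ell$.
Every other triangle has sides $a_i$, $a_{i+1}$ and a boundary segment.
The quiver is $\W_k$.

Orient the disk so that consecutive crossings around $m$ compare as
\[
a_1<a_2<\dots<a_k<\ell<\rho<\ell<a_1.
\]
At the corner $v$ of $t_0$ we then have $a_1<a_k$.
A reflection of the disk exchanges $a_i$ with $a_{k+1-i}$ and dualizes all posets, so it preserves the existence of a pure poset for a given arc.

Let $Z_N$ be the fence formed by the first $N$ letters of the periodic word
\[
a_k>a_{k-1}>\dots>a_1<a_k>a_{k-1}>\dots>a_1<\cdots,
\]
with $Z_N$ empty for $N\le0$.
The first $j$ letters of $Z_N$ form a filter whenever $k\nmid j$.
The first letter generates the ideal of the first $k$ letters, whose complement is isomorphic to $Z_{N-k}$.
(Ranges of letters are truncated at $N$.)

Consider a curve that leaves $t_0$ through $a_k$, avoids $\ell$, and ends on the boundary.
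Its crossings form $Z_N$ for some $N$.
We have $k\nmid N$, because a curve that enters $t_0$ through $a_1$ can end there only at $m$.

Call a triple \emph{harmless} if every other element is above all of it, below all of it, or incomparable to all of it.
A harmless triple can be replaced by two incomparable elements of weights $y_\beta$ and $y_\gamma$ without changing the polynomial.

Let $\alpha$ be a tagged arc.
If it is an arc of $T^\circ$ up to tagging, then $P_\alpha$ is a chain, and any triple in it is harmless.
Otherwise $\alpha$ has an endpoint on the boundary, since $\rho$ is the only arc joining the punctures and a loop at a puncture would cut out a once-punctured monogon.
Cutting along $\alpha$ and using the uniqueness of $\rho$, we see that $\alpha$ crosses $\rho$ once if it separates the punctures, and not at all otherwise.
So $P_\alpha$ is already pure, except in the following two cases.

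\smallskip\noindent\textbf{Case 1.} \emph{$\alpha$ is notched at $m$.}
Its last crossing $e$ is with a side opposite $m$ in a triangle, hence with $a_1$ or $a_k$.
By reflection, assume it is with $a_k$.
Read from $m$, the crossings of $\alpha$ form $Z_N$ with $k\nmid N$.
The attached chain is $a_1<\dots<a_k<e_1<e_2<e_3$, and $e$ lies above its minimum and below $e_3$.

Removing the triple leaves $P_0=Z_{N+k}$.
In the notation of \cref{swap}, $I$ consists of the first $k$ letters and $I'$ of the first $2k$.
Let $J$ be the last $k$ letters, which form an ideal because $k\nmid N$.
Both $I$ and $J$ have complement isomorphic to $Z_N$.
Both $I'$ and $I\cup J$ have complement isomorphic to $Z_{N-k}$.
So \cref{swap} gives a pure poset.

\smallskip\noindent\textbf{Case 2.} \emph{$\alpha$ separates the punctures.}
There is one triple, and $e_1$ is the crossing with $\ell$ nearer to the end of $\ell$ adjacent to $a_k$.
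From each of $e_1$ and $e_3$, a half of $\alpha$ runs through $t_0$ to $a_k$, to $v$, or to $a_1$.
The halves are disjoint.
So unless both go to $a_k$ or both go to $a_1$, the element $e_1$ can be attached only to a crossing $a_k$ below it, and $e_3$ only to a crossing $a_1$ above it.
The triple is then harmless.

By reflection, we may thus assume that both halves go to $a_k$.
Let the halves starting at $e_1$ and $e_3$ give $Z_{N'}$ and $Z_N$ respectively, so that $k\nmid N$ and $k\nmid N'$.

If two disjoint curves of this kind start on $a_k$, the one starting nearer to $m$ has at least as many crossings, since it cannot reach the boundary while the other continues.
The half from $e_1$ first meets $a_k$ nearer to $m$ than the half from $e_3$ does, so $N\le N'$.
If it meets $a_k$ a second time, it arrives from $a_1$ and cuts off the corner $v$.
That crossing is farther from $m$ than the first crossing of the other half.
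Hence
\[
N\le N'\le N+k.
\]

Now $P_0=Z_{N'}\sqcup Z_N$.
The ideal $I$ consists of the first $k$ letters of $Z_{N'}$, and $I'$ of the first $k$ letters of both fences.
Let $J$ be the complement of the first $N$ letters of $Z_{N'}$ and the first $N'-k$ letters of $Z_N$.
It is an ideal, and
\[
P_0\setminus J\cong Z_N\sqcup Z_{N'-k}\cong P_0\setminus I,\qquad
P_0\setminus(I\cup J)\cong Z_{N-k}\sqcup Z_{N'-k}\cong P_0\setminus I'.
\]
Again \cref{swap} gives a pure poset.
\end{proof}

\begin{example}
The quiver $a_3\to a_2\to a_1\to\{\beta,\gamma\}$ of type $D_5$ is a full subquiver of $\W_4$, so it has pure posets.
It does not occur in any triangulation without self-folded triangles, so \cref{W} gives cases not covered by \cite{PRS}.

Indeed, the two triangles at $a_1$ would supply the arrows to $\beta$ and $\gamma$.
One of them, say the one with side $\beta$, would also have side $a_2$.
Its arrow $\beta\to a_2$ would have to be canceled by the second triangle at $a_2$, whose third side must then be $a_3$.
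That triangle gives an arrow $\beta\to a_3$, and $\beta$ has no third triangle to cancel it.
\end{example}

\subsection{Triangulations with no forbidden subquiver}
We need two more quivers, in which each $A_i$ is a pair of vertices:
\[
\R_1:\ a\to A_1\to b\to A_2\to a,\qquad \R_2:\ A_1\to A_2\to A_3\to A_1.
\]
Both come from triangulations of the four-punctured sphere without self-folded triangles.
For $\R_1$, glue two digons along their sides $a$ and $b$, each digon containing a puncture joined to both of its corners.
For $\R_2$, take the tetrahedron.

\begin{proposition}\label{walk}
Suppose $T^\circ$ has a self-folded triangle, and its quiver $Q$ has no forbidden full subquiver.
Then $Q$ is a full subquiver of $\R_1$, of $\R_2$, or of some $\W_k$.
The surface is a disk with one or two punctures or a sphere with four punctures.
\end{proposition}

\begin{proof}
Let $\ell$ be a rim, and let $t_0$ be its triangle, with arrows $a_1\to\ell\to b\to a_1$.
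We walk away from $t_0$ as follows.
If $a_i$ is an inner edge, let $t_i$ be the triangle across $a_i$ from $t_{i-1}$, with arrows $a_{i+1}\to a_i\to c_i\to a_{i+1}$.
If $c_i$ is not a boundary segment, we stop and call the walk \emph{blocked}.
Otherwise we continue, until we reach a side $a_{r+1}$ that is a boundary segment or a rim.

Each triangle that the walk passes through has only two non-boundary sides, and the walk uses both.
So the only triangle that can be revisited is $t_0$, through the side $b$, and the walk is then blocked.
In particular, the walk ends.

Suppose it is blocked at $t_r$.
There are four cases.
\begin{itemize}
\item \emph{$t_r=t_0$.} The triangulation is the one in the proof of \cref{W}, and $Q=\W_r$.

\item \emph{$t_r\ne t_0$ and $c_r\ne b$.} The edges $\ell,a_1,\dots,a_r$ lie only in $t_0,\dots,t_r$. Together with a vertex of $c_r$, they span the full subquiver $c_r\leftarrow a_r\to\dots\to a_1\to\ell$. This is $\U_r^\op$, a contradiction.

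\item \emph{$c_r=b$ and $r\ge2$.} The edge $a_r$ and the two vertices of $\ell$ are pairwise non-adjacent, and each has one arrow to $b$. This is $\U_1$, a contradiction.

\item \emph{$c_r=b$ and $r=1$.} The arrows between $a_1$ and $b$ cancel, leaving $a_2\to a_1\to\ell\to b\to a_2$. Suppose $a_2$ is an inner edge, with second triangle $a_2\to f\to g\to a_2$. Then $f$ is a boundary segment, since otherwise $f,a_2,a_1,\ell$ give $\U_2^\op$. Likewise $g$ is one, since otherwise $\ell,b,a_2,g$ give $\U_2$. So, whatever the type of $a_2$, the quiver $Q$ is a full subquiver of $\R_1$. The surface is a twice-punctured monogon or digon, or a four-punctured sphere.
\end{itemize}

The statement is invariant under reversing all arrows, so the same analysis applies to the reversed walk that starts through $b$.
We may therefore assume that neither walk is blocked.

If both walks end at boundary segments, the surface is a once-punctured disk.
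The quiver is
\[
a_r\to\dots\to a_1\to\ell\to b_1\to\dots\to b_s,
\]
with an additional arrow $b_1\to a_1$ when $r,s\ge1$.
This is a full subquiver of $\W_{r+s+2}$.

Otherwise, by symmetry, the first walk ends at a rim $\ell'=a_{r+1}$.
\begin{itemize}
\item If $r\ge2$, then $\ell',a_r,\dots,a_1,\ell$ span $\V_r$, a contradiction.

\item If $r=1$, then $b$ is a boundary segment, since otherwise $\ell',b,a_1$ give $\U_1$. So $Q$ is $\ell'\to a_1\to\ell$, a full subquiver of $\R_1$, and the surface is a twice-punctured digon.

\item If $r=0$, then $t_0$ has arrows $\ell'\to\ell\to b\to\ell'$. If $b$ is an inner edge, with second triangle $b\to f\to g\to b$, then $f$ and $g$ are boundary segments, since otherwise we find $\U_1^\op$ or $\U_1$ centered at $b$. So $Q$ is a full subquiver of $\R_2$. The surface is a twice-punctured monogon or digon, or a four-punctured sphere.\qedhere
\end{itemize}
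\end{proof}

\begin{proof}[Proof of \cref{pure thm,pure cor}]
Pure posets are graded, so (1) implies (2) by \cref{graded thm}, \cref{reduce} and \cref{forbidden}.
\cref{walk} shows that (2) implies (3).
Finally, (3) implies (1) by \cite[Corollary~1.2]{PRS}, \cref{W} and \cref{reduce}.
The corollary follows from \cite[Corollary~1.2]{PRS}, \cref{forbidden}, and the list of surfaces in \cref{walk}.
\end{proof}

\begin{remark}\label{grid}
The word ``non-exceptional'' cannot be dropped from \cref{graded thm,pure thm}.
Let $Q$ be the $2\times3$ grid with both squares cyclically oriented.
It has type $E_6$, so it does not come from a surface.
Its $36$ non-initial cluster variables correspond to the indecomposable modules over its Jacobian algebra \cite{BMR,DWZ}.

Sort these modules by support, using the numbers of cluster variables in types $A$ and $D$.
Each of the $31$ induced paths supports one module, and each of the two induced trees of type $D_4$ supports two.
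The squares, with or without a pendant vertex, support none.
The two trees of type $D_4$ are not forbidden, so these $35$ modules have pure posets by \cref{pure thm}.

The remaining module is the projective at the head of the arrow shared by the two squares.
It is one-dimensional at every vertex, so its submodules are the order ideals of a poset on the six vertices.
Thus $Q$ has pure posets.
Listing all exceptional quivers with this property remains open.
\end{remark}

\end{document}
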